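\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\sumv}{sum}
\newcommand{\T}{\mathcal{T}}
\newcommand{\problem}{SMEF}

\allowdisplaybreaks

\title{\bf Tight approximation bounds\\for minimizing envy-free subsidies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When indivisible items are divided among agents, envy can always be eliminated by paying subsidies, and one would like to pay as little as possible. Caragiannis and Ioannidis introduced this optimization problem for additive valuations. They measured an algorithm by its additive error, expressed as a multiple of the total value of all agents for all items. They showed that the best multiple achievable in polynomial time lies between $3\cdot 10^{-4}$ and $n-1$, where $n$ is the number of agents, and left closing this gap as their main open problem.

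We close the gap. Under the Gap Exponential Time Hypothesis, the best multiple is of order $n\log\log n/\log n$. We give a deterministic algorithm that achieves the multiple $\epsilon n$, for any number of agents, in time $(2/\epsilon)^{\bigO(1/\epsilon)}$ times a polynomial in the input size. We then prove that this dependence on $\epsilon$ is optimal, even on instances that have an envy-free allocation. Weaker assumptions give nearly the same lower bound: the Exponential Time Hypothesis excludes $o(n/\log n)$, and $\mathrm{P}\neq\mathrm{NP}$ excludes $n^{1-\delta}$ for every $\delta>0$.
\end{abstract}

\section{Introduction}
Whenever goods have to be shared, the participants will ask whether the outcome is fair. The standard test is {\em envy-freeness}: each agent should like her own share at least as much as the share of anybody else. With indivisible items the test often cannot be passed, as an estate with one house and several heirs shows.

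Money removes the obstacle. If a third party pays {\em subsidies} to the agents, then some combination of items and payments is always envy-free. The amount needed in the worst case is well understood for additive valuations \citep{HS19,BDN20}. A particular instance may need far less than that, and whoever pays will want a solution that is nearly the cheapest for the instance at hand.

\citet{CI21} formalized this task as \problem\ (Subsidy Minimization for Envy-Freeness). It is NP-hard to decide whether the minimum total subsidy $\chi$ is zero, so approximation has to be additive. An algorithm has {\em guarantee} $\rho$ if it always pays at most $\chi+\rho\cdot\sumv v$, where $\sumv v$ is the total value of all agents for all items. For a constant number of agents, they gave an approximation scheme. For $n$ agents in general, they observed that the guarantee $n-1$ is easy and proved that $3\cdot10^{-4}$ is NP-hard. They asked where the truth lies. We are not aware of any published improvement on either bound.

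We answer their question. On the positive side, we achieve the guarantee $\epsilon n$ in time $(2/\epsilon)^{\bigO(1/\epsilon)}$ times a polynomial in the input size (Theorem~\ref{thm:upper}). For every constant $c>0$, this gives the guarantee
\[
c\cdot\frac{n\log\log n}{\log n}
\]
in polynomial time. On the negative side, under the Gap Exponential Time Hypothesis (Gap-ETH), no polynomial-time algorithm has guarantee $o(n\log\log n/\log n)$, and the exponent in our running time is optimal up to a constant factor (Theorem~\ref{thm:hardness}). A simpler reduction gives slightly weaker lower bounds under weaker assumptions (Theorem~\ref{thm:weaker}). All lower bounds hold even if the instance is promised to have an envy-free allocation.

The difficulty in the algorithm, and the resource in the reduction, is that a subsidy equals the weight of a path in the envy graph. Small errors on many edges can therefore add up. We prove that errors in {\em small} values do not add up once the bundles are reassigned optimally. As a result, the algorithm needs to control only $\bigO(1/\epsilon)$ linear quantities, each to precision polynomial in $\epsilon$. The reduction shows that this precision is needed. It builds a path through $\Theta(1/\epsilon)$ agents, in which a typical stage tests $\Theta(\log(1/\epsilon))$ constraints of a formula at once. A failed test adds very little envy, but the path collects the contributions of all tests.

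\subsection{Related work}
Envy-freeness goes back to \citet{F67} and \citet{V74}. Its combination with money was studied by \citet{M87} and \citet{A95}, among others, for agents who receive one item each. \citet{HS19} introduced the model used here and characterized the allocations that subsidies can make envy-free.

Most subsequent work concerns worst-case bounds when every marginal value is at most one dollar. One dollar per agent suffices for additive goods \citep{BDN20}, for additive goods and chores \citep{LMS26}, and for dichotomous valuations \citep{BKNS22}. For monotone valuations, the bound per agent has fallen from $\bigO(n)$ \citep{BDN20,KMSTY24} to $\bigO(\sqrt{n\log n})$ \citep{DS26} and then to $\bigO(\log n)$ \citep{DMS26}. A single item can account for almost all of $\sumv v$, so these bounds do not by themselves give a guarantee of $o(n)$ for \problem. The closest work to ours is that of \citet{CI21}. Related optimization problems are envy minimization without money \citep{LMMS04} and subsidy minimization in house allocation \citep{DLWZ26}.

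We use several known techniques. Rounding values and tabulating the reachable value vectors is the method of \citet{CI21}. Treating large items by dynamic programming and tiny ones by linear programming is familiar from scheduling \citep{JP01}. The rounding of a vertex solution, and the gadget in Section~\ref{sec:weaker}, follow \citet{LST90}. Our stability lemma views a payment as the welfare gained by duplicating a bundle, as \citet{DS26} do. Packing many small equations into the digits of one number is a standard device; see \citet{KPW20} for tight lower bounds on integer programs with few constraints, and \citet{CJZ14} for lower bounds on the running time of approximation schemes.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the notation and states the complexity assumptions. Section~\ref{sec:alg} contains the algorithm, and Section~\ref{sec:hardness} the lower bounds. Section~\ref{sec:open} discusses other benchmarks and open questions.

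\section{Preliminaries}\label{sec:prelim}
An instance has a set $[n]$ of agents and a set $M$ of $m$ items. Agent $i$ has a rational value $v_i(g)\geq 0$ for item $g$. Every function on items is extended to sets additively, so $v_i(S)=\sum_{g\in S}v_i(g)$. For a set $I$ of agents we write $v_I=\sum_{i\in I}v_i$. Let $\sumv v=v_{[n]}(M)$ and $\max v=\max_i v_i(M)$. We assume $\sumv v>0$. Logarithms are to base $2$ unless stated otherwise.

An {\em allocation} $X=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles, where $X_i$ goes to agent $i$. Its {\em welfare} is $\sum_i v_i(X_i)$. Given payments $\pi_1,\dots,\pi_n\geq0$, the pair $(X,\pi)$ is {\em envy-free} if
\[
v_i(X_i)+\pi_i\geq v_i(X_j)+\pi_j\qquad\text{for all } i,j\in[n].
\]
The allocation is {\em envy-freeable} if such payments exist, and envy-free if zero payments suffice. Its {\em envy graph} is the complete directed graph on the agents in which edge $(i,j)$ has weight $v_i(X_j)-v_i(X_i)$.

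\begin{theorem}[\citealp{HS19}]\label{thm:hs}
An allocation is envy-freeable if and only if no permutation of its bundles has higher welfare. In that case, there is a coordinatewise smallest payment vector that makes it envy-free. This vector pays each agent the maximum weight of a simple path that starts at her in the envy graph, where the path without edges has weight zero.
\end{theorem}

Thus any partition into $n$ bundles can be {\em evaluated} in polynomial time: we assign its bundles by a maximum-weight matching and compute the smallest payments. Let $\chi$ be the minimum of $\sum_i\pi_i$ over all envy-free pairs. An algorithm for \problem\ has guarantee $\rho$ if it returns an envy-free pair with total payment at most $\chi+\rho\cdot\sumv v$.

A {\em dummy} is an agent who values every item at zero. In an envy-free pair, every dummy receives the largest payment made to any agent. This is the source of the factor $n$ in our lower bounds.

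We use two standard hypotheses, both stated in terms of the number $N$ of clauses of a 3-CNF formula. The Exponential Time Hypothesis (ETH) says that, for some $\alpha>0$, satisfiability cannot be decided in time $\bigO(2^{\alpha N})$ \citep{IP01,IPZ01}. Call a formula {\em $s$-unsatisfiable} if every assignment violates at least $s$ clauses. Gap-ETH says that, for some $\alpha,\gamma\in(0,1)$, satisfiable formulas cannot be distinguished from $\gamma N$-unsatisfiable ones in time $\bigO(2^{\alpha N})$ \citep{D16,MR17}. All algorithms in this paper are deterministic.

\section{An approximation algorithm}\label{sec:alg}
The scheme of \citet{CI21} keeps track of the value of every agent for every bundle, which puts $n^2$ in the exponent of its running time. Our algorithm keeps track of far fewer numbers. It ignores agents of small total value and uses only a few non-empty bundles. For each bundle, it follows the value of an individual agent only if that value is significant. The other agents are pooled into groups, and only the total value of each group is followed. Such a total certifies that all values in the group are small, and this turns out to be enough.

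We now give the details. For an accuracy parameter $\epsilon\in(0,1]$, set
\[
k=\lceil 6/\epsilon\rceil,\qquad r=\min\{2k,n\},\qquad d=\min\{4k,n^2\},
\]
and scale the valuations so that $\sumv v=k$. An agent is {\em heavy} if $v_i(M)>1$, and {\em light} otherwise. Fix an order on the set $H$ of heavy agents. We have $v_H(M)\leq k$ and $|H|<k$.

A {\em template} $\T$ specifies, for each $j\in[r]$, a partition of $H$ into intervals of this order. We regard $\T$ as the set of pairs $(I,j)$ such that $I$ is an interval of the $j$-th partition, and we require $|\T|\leq d$. Given disjoint bundles $Y_1,\dots,Y_r$, their {\em profile} is the vector
\[
\bigl(v_I(Y_j)\bigr)_{(I,j)\in\T}\in[0,k]^{\T}.
\]
Call an item {\em tiny} if $v_H(g)\leq 1/(16k^2)$, and {\em large} otherwise. There are fewer than $16k^3$ large items. For every template $\T$, the algorithm does the following.
\begin{itemize}
\item {\em Large items.} For each large item $g$ and each $(I,j)\in\T$, round $v_I(g)$ down to a multiple of $1/(64k^4)$. Process the large items one at a time. Maintain the set of rounded profiles obtained by partitioning the items processed so far into $r$ bundles, and store one partition for each such profile.

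\item {\em Tiny items.} For each vector $z\in[0,k]^{\T}$ whose entries are multiples of $1/(4k)$, consider the following system in variables $x_{gj}\geq0$, for tiny $g$ and $j\in[r]$:
\begin{align}
\sum_{j\in[r]}x_{gj}&=1 &&\text{for every tiny item } g,\nonumber\\
z_{I,j}\leq\sum_{g\text{ tiny}}v_I(g)\,x_{gj}&\leq z_{I,j}+\frac1{4k} &&\text{for every }(I,j)\in\T.\label{eq:lp}
\end{align}
If the system is feasible, compute a vertex $x$. Put each tiny item $g$ in some bundle $j$ with $x_{gj}>0$, and store the resulting partition of the tiny items.

\item {\em Candidates.} Combine every stored partition of the large items with every stored partition of the tiny items, bundle by bundle, and add $n-r$ empty bundles. The resulting partitions of $M$ are the {\em candidates}.
\end{itemize}
Finally, the algorithm evaluates all candidates with the original valuations and returns one with the smallest total payment. The next lemma bounds its error, in the scaled units.

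\begin{lemma}\label{lem:guarantee}
For every envy-free pair $(O,\pi)$, there is a candidate whose bundles can be indexed as $Y_1,\dots,Y_n$ so that its evaluation pays at most $\pi_j+6$ to the agent who gets $Y_j$. In particular, the algorithm pays at most $\chi+6n$ in total.
\end{lemma}

The main ingredient of the proof is a stability property of payments. If all $n^2$ values change by $C$, the weight of a path can change by an amount of order $nC$. The following lemma shows that changes confined to values of at most $C$ cost only $2C$, however many such values there are.

\begin{lemma}\label{lem:stable}
Let $(O,\pi)$ be envy-free, let $Y_1,\dots,Y_n$ be a partition of $M$, and let $C,\eta_1,\dots,\eta_n\geq0$. Call a pair $(i,j)$ {\em accurate} if $|v_i(Y_j)-v_i(O_j)|\leq\eta_i$, and {\em small} if both $v_i(Y_j)$ and $v_i(O_j)$ are at most $C$. Suppose that every pair is accurate or small. Then the evaluation of $Y$ pays at most
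\[
\pi_j+2C+2\sum_{i\in[n]}\eta_i
\]
to the agent who gets $Y_j$.
\end{lemma}

\begin{proof}
Let $q_j=\max_\ell\pi_\ell-\pi_j\geq0$. For all $i$ and $j$ we have
\begin{equation}\label{eq:q}
v_i(O_j)-v_i(O_i)\leq q_j-q_i\qquad\text{and}\qquad v_i(O_i)\geq q_i.
\end{equation}
The first inequality is envy-freeness. The second follows from the first by choosing $j$ with $q_j=0$, since values are non-negative.

Define the welfare of any map $\phi:[n]\to[n]$ as $\sum_i v_i(Y_{\phi(i)})$, and let $W$ be the maximum welfare of a bijection. Fix $j$, and let $p$ be the payment to the agent who gets $Y_j$. We may assume $p>0$. By Theorem~\ref{thm:hs}, a simple path of weight $p$ starts at this agent. Let each agent on the path, except the last, take the bundle of her successor. This gives a map $\phi$ of welfare $W+p$ in which $Y_j$ is unassigned, some bundle $Y_\ell$ is assigned twice, and every other bundle is assigned once. We will turn $\phi$ into a bijection while losing welfare at most
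\begin{equation}\label{eq:budget}
q_\ell-q_j+2C+2\sum_i\eta_i.
\end{equation}
Then $p$ is at most this quantity, and the lemma follows since $q_\ell-q_j=\pi_j-\pi_\ell\leq\pi_j$.

Let $i_1=j$ and $i_{t+1}=\phi(i_t)$, stopping at the first $s$ with $i_{s+1}=\ell$. This sequence has no repetition before it reaches $\ell$: the first repetition would give a preimage of $j$, or two preimages of an index other than $\ell$. So it does reach $\ell$, and $i_1,\dots,i_{s+1}$ are distinct.

For $t\in[s]$, to {\em reset} agent $i_t$ means to give her $Y_{i_t}$ in place of $Y_{i_{t+1}}$. Call $t$ {\em regular} if both $(i_t,i_t)$ and $(i_t,i_{t+1})$ are accurate. By (\ref{eq:q}), a reset at a regular $t$ loses at most $q_{i_{t+1}}-q_{i_t}+2\eta_{i_t}$. If every $t$ is regular, we reset all $s$ agents. This gives a bijection, and the sum of the losses telescopes to at most (\ref{eq:budget}).

Otherwise, let $a$ and $b$ be the first and the last irregular index, possibly equal. Reset every agent $i_t$ with $t<a$ or $t>b$. This loses at most
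\[
(q_\ell-q_j)-(q_{i_{b+1}}-q_{i_a})+2\sum_{t\notin[a,b]}\eta_{i_t}.
\]
Now $Y_{i_a}$ is unassigned and $Y_{i_{b+1}}$ is assigned twice, once to agent $i_b$. It remains to reach a bijection with a further loss of at most
\begin{equation}\label{eq:rest}
q_{i_{b+1}}-q_{i_a}+2C+2\sum_{t\in\{a,b\}}\eta_{i_t}.
\end{equation}

Moving agent $i_b$ to an arbitrary bundle loses at most her current value, and we claim that
\begin{equation}\label{eq:last}
v_{i_b}(Y_{i_{b+1}})\leq q_{i_{b+1}}+C+\eta_{i_b}.
\end{equation}
This is clear if $(i_b,i_{b+1})$ is small. If not, that pair is accurate, and so $(i_b,i_b)$ is small because $b$ is irregular. Then (\ref{eq:q}) gives $v_{i_b}(O_{i_{b+1}})\leq C+q_{i_{b+1}}$, which implies (\ref{eq:last}).

We distinguish two cases. Suppose first that $(i_a,i_a)$ is small. Then $q_{i_a}\leq C$ by (\ref{eq:q}). We move agent $i_b$ to $Y_{i_a}$ and obtain a bijection. By (\ref{eq:last}), the loss is at most (\ref{eq:rest}).

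Suppose now that $(i_a,i_a)$ is not small. Then it is accurate, and $(i_a,i_{a+1})$ is small because $a$ is irregular. We reset agent $i_a$, which by (\ref{eq:q}) loses at most $C-q_{i_a}+\eta_{i_a}$. If $a=b$, we have a bijection. If $a<b$, the bundle $Y_{i_{a+1}}$ is now unassigned, and we obtain a bijection by moving agent $i_b$ to it. Using (\ref{eq:last}), the loss is at most (\ref{eq:rest}) in both subcases.
\end{proof}

We also need to know that the candidates come close to every profile.

\begin{claim}\label{claim:cover}
For every template and every partition $X_1,\dots,X_r$ of $M$, some candidate produced for this template has a profile within $1/k$ of the profile of $X$ in every coordinate.
\end{claim}

\begin{proof}
The algorithm stores a partition of the large items with the same rounded profile as the large items of $X$. Rounding lowers each coordinate by at most $16k^3/(64k^4)=1/(4k)$. So the true profiles of these two partitions differ by at most $1/(4k)$.

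The tiny items of $X$ give a solution of (\ref{eq:lp}) for some vector $z$. Let $x$ be the vertex computed for this $z$, and let $s$ be the number of tiny items. Apart from non-negativity, at most $s+|\T|$ linearly independent constraints are tight at $x$. Hence $x$ has at most $s+|\T|$ positive entries. Every item has at least one, so at most $|\T|\leq4k$ items are split. Assigning these items integrally changes each coordinate by at most $4k/(16k^2)=1/(4k)$. The stored partition is therefore within $1/(2k)$ of the tiny items of $X$. The two errors add up to less than $1/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guarantee}]
We first reduce the number of non-empty bundles. Starting from $O$, as long as two non-empty bundles both have $v_H$-value at most $1/2$, empty one of them into the other. Call the result $X$. Fewer than $2k$ bundles have $v_H$-value above $1/2$, so $X$ has at most $r$ non-empty bundles. Choose a set $J$ of $r$ indices that includes all of them, and identify $J$ with $[r]$ for the purpose of templates. If $X_j\neq O_j$, then
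\begin{equation}\label{eq:merged}
v_H(O_j)\leq1/2\qquad\text{and}\qquad v_H(X_j)\leq1.
\end{equation}

Next we choose a template. For each $j\in J$, start with the partition of $H$ into singletons, and merge two adjacent intervals as long as their union $I$ has $v_I(X_j)\leq1$. At the end, every interval $I$ is a singleton or has $v_I(X_j)\leq 1$. Any two adjacent intervals have total value above $1$, so there are at most $2v_H(X_j)+1$ intervals. Over all $j\in J$, this is at most $2k+r\leq4k$ intervals, and clearly at most $n^2$. So we have defined a template.

Let $Y$ be the candidate that Claim~\ref{claim:cover} provides for $X$ and this template, with $Y_j=\emptyset$ for $j\notin J$. We apply Lemma~\ref{lem:stable} to $O$ and $Y$ with $C=2$, with $\eta_i=1/k$ for heavy agents, and with $\eta_i=0$ for light agents. Consider a pair $(i,j)$.
\begin{itemize}
\item If $i$ is light, the pair is small.
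\item If $i$ is heavy and $j\notin J$, then $X_j=Y_j=\emptyset$. Either $O_j$ is empty or (\ref{eq:merged}) applies, so the pair is small.
\item If $i$ is heavy and $j\in J$, let $I$ be the interval of the $j$-th partition that contains $i$. If $v_I(X_j)\leq1$, then $v_i(Y_j)\leq1+1/k$. Also $v_i(O_j)\leq1$, either because $O_j=X_j$ or by (\ref{eq:merged}). So the pair is small. If $v_I(X_j)>1$, then $I=\{i\}$, and $X_j=O_j$ by (\ref{eq:merged}). So the pair is accurate.
\end{itemize}
Since $\sum_i\eta_i\leq1$, the agent who gets $Y_j$ is paid at most $\pi_j+6$. The bound on the total follows by taking an optimal pair $(O,\pi)$.
\end{proof}

It remains to bound the running time. A template is a set of at most $d$ pairs out of at most $2k^3$, so there are $k^{\bigO(d)}$ templates. For each of them, there are at most $(64k^5+1)^d$ rounded profiles and at most $(4k^2+1)^d$ vectors $z$. Hence there are $k^{\bigO(d)}$ linear programs and $k^{\bigO(d)}$ candidates in all, and each takes time polynomial in $k$ and the input size. Since $6n=(6/k)\,n\cdot\sumv v\leq\epsilon n\cdot\sumv v$, we have proved the following.

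\begin{theorem}\label{thm:upper}
For every $\epsilon\in(0,1]$, the algorithm computes an envy-free pair with total payment at most $\chi+\epsilon n\cdot\sumv v$. Its running time is $(2/\epsilon)^{\bigO(\min\{1/\epsilon,\,n^2\})}$ times a polynomial in the input size.
\end{theorem}

\begin{corollary}\label{cor:poly}
For every constant $c>0$, \problem\ with $n\geq4$ agents has a polynomial-time algorithm with guarantee $c\,n\log\log n/\log n$.
\end{corollary}

\begin{proof}
Take $\epsilon=\min\{1,c\log\log n/\log n\}$. Then $(1/\epsilon)\log(2/\epsilon)=\bigO(\log n)$.
\end{proof}

Theorem~\ref{thm:upper} also covers the case of few agents. With accuracy $\epsilon/n^2$, the error is at most $\epsilon\max v$ and the running time is $(2n/\epsilon)^{\bigO(n^2)}$ times a fixed polynomial. \citet{CI21} obtain this error in time $\bigO((m/\epsilon)^{n^2+2})$ for constant $n$; here the exponent of $m$ does not depend on $n$.

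\section{Hardness of approximating \problem}\label{sec:hardness}
We now show that Corollary~\ref{cor:poly} and the dependence on $\epsilon$ in Theorem~\ref{thm:upper} are optimal.

\begin{theorem}\label{thm:hardness}
Assume Gap-ETH. The following hold even for algorithms that are required to work only on instances with $\chi=0$.
\begin{enumerate}
\item No polynomial-time algorithm for \problem\ has guarantee $o(n\log\log n/\log n)$.
\item There is a constant $\beta>0$ such that no algorithm achieves the guarantee $\epsilon n$, for every given $\epsilon$, in time $(1/\epsilon)^{\beta/\epsilon}$ times a polynomial in the input size.
\end{enumerate}
\end{theorem}

We reduce from formulas in which variables occur a bounded number of times. Let $\alpha$ and $\gamma$ be the constants of Gap-ETH, and let $D=\lceil6/\alpha\rceil$. In a formula with $N$ clauses, at most $3N/D\leq\alpha N/2$ variables occur more than $D$ times. Try all assignments to these variables, discard those that falsify a clause, and simplify the formula under each of the others. If the formula is satisfiable, so is one of the simplified formulas. If it is $\gamma N$-unsatisfiable, so are all of them. Therefore the following problem cannot be solved in time $\bigO(2^{\alpha N/3})$:
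\begin{quote}
$(\ast)$ Given $N$ and a formula $\varphi$ with at most $N$ clauses, each with at most three literals, in which every variable occurs at most $D$ times, decide whether $\varphi$ is satisfiable or $\gamma N$-unsatisfiable.
\end{quote}
We may assume that $\varphi$ has at most $3N$ variables and that $N$ is sufficiently large.

\subsection{The reduction}
We first turn $\varphi$ into about $N/\log N$ equations on disjoint sets of items. We then build a chain of agents that adds up the absolute errors in these equations.

\paragraph{Tokens and checks.} For each variable $x$, create $D$ {\em positive tokens} and $D+1$ {\em negative tokens}. Associate each occurrence of $x$ in a clause with a distinct positive token, and each occurrence of $\neg x$ with a distinct negative token. Let $\Gamma$ be the set of all tokens and let $\tau=D(D+1)$.

There is one {\em check} for each variable and one for each clause. The check of a variable gives score $D+1$ to each of its positive tokens and score $D$ to each of its negative tokens. The check of a clause gives score $\tau$ to the tokens of its occurrences. All other scores are zero. A set of tokens {\em passes} a check if its total score is exactly $\tau$. Thus a set passes the check of a clause if and only if it contains exactly one token of that clause. Since $D$ and $D+1$ are coprime, a set passes the check of a variable if and only if it contains all tokens of one sign of that variable and none of the other sign. No total score exceeds $3\tau$.

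\paragraph{Groups.} Define
\[
R=3\tau+1,\quad h=\left\lfloor\tfrac13\log_R N\right\rfloor,\quad Q=R^h,\quad K=\lceil N/h\rceil,\quad\lambda=\frac{\gamma}{2D},\quad L=\left\lceil\frac{16Q}{\lambda}\right\rceil.
\]
We have $K=\Theta(N/\log N)$ and $LQ=\bigO(N^{2/3})$. So, for large $N$,
\begin{equation}\label{eq:size}
4LQ\leq K.
\end{equation}
Split the variable checks into at most $3K$ groups and, separately, the clause checks into at most $K$ groups, each with at most $h$ checks. List the groups in this order: $L$ empty groups, the variable groups, $L$ more empty groups, the clause groups, and one last empty group. Number them $1,\dots,Z$. By (\ref{eq:size}), $Z\leq5K$.

Suppose that group $t$ consists of checks with score functions $\sigma_0,\dots,\sigma_{s-1}$. Its {\em weight function} and its {\em target} are
\[
w_t=\sum_{e=0}^{s-1}R^e\sigma_e\qquad\text{and}\qquad T_t=\sum_{e=0}^{s-1}R^e\tau.
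\]
Both are zero for an empty group, and we also set them to zero for $t=0$ and $t>Z$. Both $w_t(\Gamma)$ and $T_t$ are less than $Q$. Total scores are less than $R$, so $w_t(S)=T_t$ holds if and only if $S$ passes every check of group $t$.

\begin{claim}\label{claim:groups}
If $\varphi$ is satisfiable, there are disjoint sets $S_1,\dots,S_Z\subseteq\Gamma$ such that, for every $t$, we have $w_t(S_t)=T_t$ and $w_t$ is positive on every token of $S_t$. If $\varphi$ is $\gamma N$-unsatisfiable, then all disjoint sets $S_1,\dots,S_Z\subseteq\Gamma$ satisfy
\[
\sum_{t=1}^Z|w_t(S_t)-T_t|\geq\lambda K.
\]
\end{claim}

\begin{proof}
Take a satisfying assignment. For each true variable, put its negative tokens in the set of its group. For each false variable, do the same with its positive tokens. For each clause, put the token of one true literal in the set of its group. The sets are disjoint, and each passes all checks of its group.

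For the second statement, call group $t$ {\em exact} if $w_t(S_t)=T_t$. Set a variable of an exact group to true if the set of that group contains its negative tokens, and to false otherwise. Set the other variables arbitrarily. Consider a clause whose own group is exact and whose variables all lie in exact groups. The set of its group contains a token $g$ of the clause. By disjointness, the set of the group of the corresponding variable does not contain $g$. That set therefore contains the tokens of the opposite sign, and the literal of $g$ is true.

So every violated clause can be charged to an inexact group, with at most $Dh$ clauses charged to each group. There are thus at least $\gamma N/(Dh)\geq\lambda K$ inexact groups. Each contributes at least $1$ to the sum, since weights and targets are integers.
\end{proof}

\paragraph{The instance.} Let $n\geq32K$ be a parameter. The instance of \problem\ has
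\begin{itemize}
\item an agent $A_t$ for $t=0,\dots,Z$ and two agents $B_t^+$ and $B_t^-$ for $t=1,\dots,Z$, whom we call {\em chain agents};
\item enough dummies to bring the number of agents to $n$;
\item the tokens, and one further item for each chain agent, called her {\em anchor}.
\end{itemize}
There are $3Z+1\leq16K$ chain agents, so at least $n/2$ agents are dummies.

Agent $A_t$ is meant to hold a set of tokens of weight $T_t$. Agent $B_t^+$ will detect an excess, and the path through $B_t^-$ will detect a shortfall. One precaution is needed, because the envy of $B_t^+$ could be hidden by giving her some tokens. We let the preceding agents value these tokens almost as much as she does, so that such a gift only moves envy along the chain. To keep $\sumv v$ small, these values fade out over $L$ stages. For $t=0,\dots,Z$, define
\[
f_t=2\sum_{s=1}^{L}\Bigl(1-\frac sL\Bigr)w_{t+s}.
\]
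Then $f_0=f_Z=0$. Writing $w=\sum_t w_t$, we have on every token, for $t\geq1$,
\begin{equation}\label{eq:ramp}
f_t+2w_t-f_{t-1}=\frac2L\sum_{s=0}^{L-1}w_{t+s}\leq\frac2L\,w.
\end{equation}
The valuations of the chain agents are given in the table. All values that it does not list are zero.

\begin{center}
\begin{tabular}{c|c|c|l}
agent & tokens & own anchor & other anchors\\\hline
$A_t$ & $f_t+w_t$ & $K$ & $K+T_t$ for each of those of $B_{t+1}^+$ and $B_{t+1}^-$ (if $t<Z$)\\
$B_t^+$ & $f_t+2w_t$ & $K+2T_t$ & $K$ for that of $A_t$\\
$B_t^-$ & $f_t$ & $K$ & $K$ for that of $A_t$
\end{tabular}
\end{center}

By (\ref{eq:size}), every agent values the set of all tokens at no more than $2LQ\leq K/2$, and $T_t\leq K/4$. Hence every chain agent has total value at most $4K$, and
\begin{equation}\label{eq:sum}
\sumv v\leq64K^2.
\end{equation}
There are $\bigO(N)$ items, and every value has $\bigO(\log N)$ bits.

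\subsection{Lower bound on subsidies}
Suppose that $\varphi$ is $\gamma N$-unsatisfiable, and let $(X,\pi)$ be any envy-free pair. We show that some agent is paid at least $\lambda K/2$.

\begin{claim}\label{claim:anchors}
Either some agent is paid at least $K/2$, or every chain agent holds her own anchor.
\end{claim}

\begin{proof}
Suppose that a chain agent holds no anchor that she values. Her bundle is worth at most $K/2$ to her, and the bundle containing her anchor is worth at least $K$. So she is paid at least $K/2$.

Otherwise, as there are equally many anchors and chain agents, every chain agent holds exactly one anchor, and she values it. Agent $A_Z$ values only her own anchor, so she holds it. Then $B_Z^+$ and $B_Z^-$ must hold their own anchors, then $A_{Z-1}$ must hold hers, and so on down to $A_0$.
\end{proof}

\begin{claim}\label{claim:path}
If every chain agent holds her own anchor, then $A_0$ is paid at least $\lambda K/2$.
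\end{claim}

\begin{proof}
Let $S_t$ be the set of tokens held by $A_t$, and let $e_t=w_t(S_t)-T_t$. Note that $e_0=e_Z=0$. For $t\geq1$, let $B_t$ be $B_t^+$ if $e_t\geq0$ and $B_t^-$ otherwise, and let $S'_t$ be the set of tokens held by $B_t$. Consider the path
\[
A_0,\ B_1,\ A_1,\ B_2,\ \dots,\ B_Z,\ A_Z
\]
in the envy graph. The edge $(A_{t-1},B_t)$ has weight
\[
T_{t-1}+(f_{t-1}+w_{t-1})(S'_t)-(f_{t-1}+w_{t-1})(S_{t-1})\ \geq\ f_{t-1}(S'_t)-f_{t-1}(S_{t-1})-e_{t-1}.
\]
The edge $(B_t,A_t)$ has weight $f_t(S_t)+2e_t-(f_t+2w_t)(S'_t)$ if $e_t\geq0$, and weight $f_t(S_t)-f_t(S'_t)$ otherwise. In both cases its weight is at least
\[
f_t(S_t)+2\max\{e_t,0\}-(f_t+2w_t)(S'_t).
\]
Add these bounds over $t=1,\dots,Z$. The terms $f_t(S_t)$ cancel, since $f_0=f_Z=0$. As $2\max\{e_t,0\}-e_t=|e_t|$, the path has weight at least
\begin{align*}
\sum_{t=1}^Z|e_t|-\sum_{t=1}^Z(f_t+2w_t-f_{t-1})(S'_t)
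&\geq\lambda K-\frac2L\,w(\Gamma)\\
&\geq\lambda K-\frac{8KQ}{L}\ \geq\ \frac{\lambda K}{2}.
\end{align*}
The first inequality uses Claim~\ref{claim:groups}, inequality (\ref{eq:ramp}), and the disjointness of the sets $S'_t$. The second holds because there are at most $4K$ non-empty groups, and the third follows from the choice of $L$. Theorem~\ref{thm:hs} now gives the claim.
\end{proof}

Since $\lambda\leq1$, some agent is paid at least $\lambda K/2$ in either case, and hence so is every dummy. Together with (\ref{eq:sum}) and $K=\bigO(N/\log N)$, this gives
\begin{equation}\label{eq:no}
\chi\ \geq\ \frac{\lambda nK}{4}\ \geq\ \frac{\lambda n}{256K}\cdot\sumv v\ \geq\ c_0\,\frac{n\log N}{N}\cdot\sumv v,
\end{equation}
where $c_0>0$ depends only on $\alpha$ and $\gamma$.

\subsection{Upper bound on minimum subsidies}
Suppose now that $\varphi$ is satisfiable. Take the sets $S_t$ of Claim~\ref{claim:groups}, and let $S_0=\emptyset$. Give every chain agent her anchor, give $S_t$ to $A_t$, and give the remaining tokens to a dummy. We show that this allocation is envy-free, so that $\chi=0$.

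A token has positive weight in at most two groups, namely one variable group and one clause group, and their numbers differ by more than $L$. Every token of $S_t$ has positive weight in group $t$, so it has weight zero in groups $t+1,\dots,t+L$. Hence $f_t(S_t)=0$.

It follows that $A_t$ values her bundle at $K+T_t$, which is also her value for the bundles of $B_{t+1}^+$ and $B_{t+1}^-$ when $t<Z$. Agent $B_t^+$ values both her own bundle and that of $A_t$ at $K+2T_t$. Agent $B_t^-$ values both her own bundle and that of $A_t$ at $K$. Any other bundle contains no anchor that the agent in question values, and is worth at most $K/2$ to her. Dummies envy nobody, since no payments are made.

\subsection{Completing the proof of Theorem~\ref{thm:hardness}}
Consider an algorithm whose guarantee on our instance is less than $c_0n\log N/N$. If $\varphi$ is satisfiable, it returns an envy-free pair with total payment less than $c_0(n\log N/N)\sumv v$. If $\varphi$ is $\gamma N$-unsatisfiable, no such pair exists, by (\ref{eq:no}). So we can solve $(\ast)$ by running the algorithm up to its time bound and checking its output.

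For the first statement, suppose that the guarantee is $o(n\log\log n/\log n)$. Let $p$ be a constant such that building the instance, running the algorithm, and checking the output take time $\bigO((nN)^p)$. Choose $n=\lceil2^{\alpha N/(4p)}\rceil$, which is at least $32K$ for large $N$. Then $\log\log n/\log n=\Theta(\log N/N)$, so the guarantee is less than $c_0n\log N/N$ for large $N$. The total time is $\bigO(2^{\alpha N/4}N^p)$, which contradicts the hardness of $(\ast)$.

For the second statement, choose $n=32K$ and $\epsilon=c_0\log N/(2N)$. For large $N$ we have $1/\epsilon\leq N$, and so $(1/\epsilon)^{\beta/\epsilon}\leq2^{2\beta N/c_0}$. With $\beta=\alpha c_0/8$, we would again solve $(\ast)$ in time $2^{\alpha N/4}$ times a polynomial in $N$. \qed

\subsection{Lower bounds under weaker assumptions}\label{sec:weaker}
The chain, and with it the gap in the formula, is needed only for the factor $\log\log n$. Without it, a short reduction suffices.

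\begin{theorem}\label{thm:weaker}
Unless ETH fails, no polynomial-time algorithm for \problem\ has guarantee $o(n/\log n)$. Unless $\mathrm{P}=\mathrm{NP}$, none has guarantee $n^{1-\delta}$ for a constant $\delta>0$. Both statements hold even for algorithms that are required to work only on instances with $\chi=0$.
\end{theorem}

\begin{proof}
Take a formula with $N$ clauses of three literals each, repeating literals if necessary. Create a token for every occurrence of a literal. A variable has two {\em options}: the set of its positive occurrences and the set of its negative occurrences. A clause has three options, each consisting of one of its occurrences. The formula is satisfiable if and only if one can choose an option for every variable and every clause so that the chosen sets are disjoint. Indeed, the option chosen for a variable specifies its false literal, and the option chosen for a clause specifies a true one.

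Create one {\em consolation item} for each variable and two for each clause. For each option $S$, create an agent who values every token of $S$ at $1$, every consolation item of her variable or clause at $|S|$, and everything else at $0$. There are at most $9N$ such agents, and $\sumv v\leq15N$. Add dummies to reach $n\geq18N$ agents.

Suppose that the formula is satisfiable. Give the chosen options to their agents, one consolation item of her variable or clause to each of the other option agents, and the remaining tokens to a dummy. The agent of option $S$ has value $|S|$. Every bundle is a single consolation item or a set of tokens, and so is worth at most $|S|$ to her. Hence $\chi=0$.

Suppose that the formula is unsatisfiable, and consider any envy-free pair. Every variable and every clause has an agent who holds none of its consolation items. These agents cannot all hold their entire options. So the agent of some option $S$ has value at most $|S|-1$, while another bundle is worth at least $|S|$ to her. She is paid at least $1$, and so is every dummy. Hence
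\[
\chi\geq\frac n2\geq\frac{n}{30N}\cdot\sumv v.
\]

Thus any guarantee below $n/(30N)$ decides satisfiability. For the guarantee $n^{1-\delta}$, it suffices to take $n$ polynomial in $N$. For a guarantee $o(n/\log n)$, take $n=\lceil2^{\kappa N}\rceil$, where the constant $\kappa>0$ is small enough that the total running time contradicts ETH.
\end{proof}

\section{Concluding remarks}\label{sec:open}
Under Gap-ETH, the best guarantee for \problem\ in polynomial time is of order $n\log\log n/\log n$. Our algorithm does somewhat more than \problem\ requires. By Lemma~\ref{lem:guarantee}, its candidates approximate every envy-free payment vector from above within $\epsilon\cdot\sumv v$ in each coordinate, up to the order of the coordinates. So the same list of candidates also minimizes the largest payment up to this additive error.

\citet{CI21} discuss $\max v$ as an alternative to $\sumv v$. Our proofs give tight bounds for the intermediate benchmarks $\|v\|_p=(\sum_iv_i(M)^p)^{1/p}$, for every fixed finite $p\geq1$. For the algorithm, scale so that $\|v\|_p=6/\epsilon$ and set $k=\lceil(6/\epsilon)^p\rceil$. The heavy agents then have total value at most $k$, which is the only property of the scaling used in Lemma~\ref{lem:guarantee}. In the reduction, $\|v\|_p\leq4K(16K)^{1/p}$, while $\chi$ is either zero or at least $\lambda nK/4$. With the same choice of $n$ as before, we conclude that under Gap-ETH the best multiple of $\|v\|_p$ is of order $n(\log\log n/\log n)^{1/p}$.

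We leave two questions open. First, under ETH alone our bounds are a factor $\log\log n$ apart. Our reduction needs many violated clauses in order to build up a large payment, and we do not know how to avoid this. Second, our results concern the computation of near-optimal subsidies for additive valuations. They do not settle the central existence question of the area, namely whether a constant subsidy per agent suffices for all monotone valuations with bounded marginal values. There, the best bound we know of remains the $\bigO(\log n)$ of \citet{DMS26}.

\end{document}
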